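\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ext}{\operatorname{Ext}}

\title[The Hubbard--Masur problem for arbitrary Riemann surfaces]
{The Hubbard--Masur problem for arbitrary Riemann surfaces via nonstandard collars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F30, 30F45, 30F60, 57K20}

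\begin{document}

\begin{abstract}
On a closed Riemann surface every measured lamination is the straightened horizontal foliation of a holomorphic quadratic differential. On a surface of infinite area only some laminations come from integrable differentials. We determine which ones, on every hyperbolic Riemann surface $X$. If $m(z)$ is the measure of the set of leaves passing within distance one of $z$ in the universal cover, then the condition is $m\in L^2(X)$. Moreover, the differential $\varphi$ satisfies $4\|\varphi\|\le\int_Xm^2\,dA\le150\|\varphi\|$.

The main construction gives each leaf a collar of variable width, in the spirit of the nonstandard collars of Basmajian, Hakobyan and \v Sari\'c. As applications, we find the optimal order of growth in Maskit's comparison of extremal and hyperbolic length, and we show that a circle homeomorphism is Weil--Petersson exactly when its earthquake measure satisfies the same $L^2$ condition.
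\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{The realization problem}
Let $X=\HH/\Gamma$ be a hyperbolic Riemann surface, and let $A(X)$ be the space of holomorphic quadratic differentials with $\|\varphi\|=\int_X|\varphi|<\infty$. Straightening the horizontal trajectories of $\varphi\in A(X)$ gives a measured geodesic lamination $\mu_\varphi$. We call the laminations obtained in this way \emph{realizable}. The \emph{realization problem} is to recognize them from their hyperbolic geometry. It has been solved in the following cases.
\begin{enumerate}
\item If $X$ is closed, every measured lamination is realizable (Hubbard and Masur \cite{HM}).
\item If $X$ has bounded geometry, $\mu$ is realizable if and only if its intersection numbers with a suitable family of closed geodesics are square summable (\v Sari\'c \cite{Saric-ft}).
\item If $X$ has a pants decomposition whose cuffs $\alpha_n$ have lengths bounded above, $\mu$ is realizable if and only if
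\[
\sum_n\Big[\frac{i(\mu,\alpha_n)^2}{\ell(\alpha_n)}+\ell(\alpha_n)\,i(\mu,\beta_n)^2\Big]<\infty,
\]
where $\beta_n$ is a shortest curve dual to $\alpha_n$ (Bordenave, Dong and \v Sari\'c \cite[Theorem 1.6]{BDS}).
\end{enumerate}
For general $X$, \v Sari\'c \cite{Saric-duke,Saric-ft} proved that $\mu$ is realizable if and only if \emph{some} partial foliation homotopic to $\mu$ has finite Dirichlet integral. This leaves open how to tell from $\mu$ whether there is such a foliation. Sagman and \v Sari\'c \cite[\S1.1]{SS} recently named a robust criterion of this kind, valid on a general surface, as the ingredient missing from their study of pairs of laminations.

In this paper we give such a criterion. It has three features.
\begin{itemize}
\item[1.] \emph{No hypotheses on the surface.} Short geodesics, cusps, long cuffs, unbounded injectivity radius, funnels and half-planes are all allowed.
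\item[2.] \emph{Locality.} The criterion involves only the amount of lamination passing through each unit disk. No decomposition of $X$ is chosen.
\item[3.] \emph{Uniformity.} It determines $\|\varphi\|$ up to an absolute factor. This gives new information on closed surfaces too, where the constants in Minsky's estimate of extremal length \cite{Minsky} depend on the genus.
\end{itemize}

\subsection{General results}
We regard a measured lamination $\mu$ on $X$ as a $\Gamma$-invariant measure on the space of geodesics of $\HH$. Its \emph{local mass} is the function
\[
m(z)=m_\mu(z)=\mu\{g: d(z,g)<1\},\qquad z\in\HH .
\]
This function is $\Gamma$-invariant, so it descends to $X$. We write $dA$ for hyperbolic area.

\begin{theorem}\label{thm:main}
Let $X$ be any hyperbolic Riemann surface and $\mu$ a measured lamination on $X$. There exists $\varphi\in A(X)$ with $\mu_\varphi=\mu$ if and only if
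\[
\int_X m_\mu^2\,dA<\infty .
\]
In this case $\varphi$ is unique and
\begin{equation}\label{eq:main}
4\,\|\varphi\|\ \le\ \int_X m_\mu^2\,dA\ \le\ 150\,\|\varphi\| .
\end{equation}
\end{theorem}

Uniqueness is the known heights theorem \cite{MS-heights,Saric-heights,Saric-ft}. For existence we construct a foliation of finite Dirichlet integral and apply \v Sari\'c's theorem. The proof of \eqref{eq:main} uses neither of these results.

\subsection{Closed geodesics}
Let $\alpha$ be a simple closed geodesic of length $\ell$, and let $\Ext(\alpha)$ be the extremal length of its free homotopy class. Using the standard collar, Maskit \cite{Maskit} proved that $\ell/\pi\le\Ext(\alpha)\le\frac12\ell e^{\ell/2}$. For $x\in\alpha$, let $n(x)$ be the number of lifts of $\alpha$ that meet the open unit disk about a lift of $x$.

\begin{theorem}\label{thm:closed}
There is an absolute constant $C$ such that every simple closed geodesic $\alpha$ on every hyperbolic Riemann surface satisfies
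\begin{equation}\label{eq:ext}
\frac1C\int_\alpha n\,ds\le\Ext(\alpha)\le C\int_\alpha n\,ds .
\end{equation}
Moreover $\Ext(\alpha)\le C\sinh(\ell/2)$, and $\Ext(\alpha)\le C\sinh(\ell/4)$ if $\alpha$ separates. As $\ell\to\infty$, both of these bounds are optimal up to the value of $C$.
\end{theorem}

\subsection{Earthquakes and the Weil--Petersson class}
Thurston \cite{Thurston} showed that every orientation-preserving homeomorphism $H$ of $\partial\HH$ extends to a left earthquake of $\HH$, and so determines a measured lamination, its \emph{earthquake measure}. It is known that $H$ is quasisymmetric exactly when the local mass of this measure is bounded, and symmetric exactly when the local mass tends to zero at infinity \cite{GHL,Saric-eq,Saric-rem}.

We call $H$ \emph{$p$-integrable} if it has a quasiconformal extension to $\HH$ whose Beltrami coefficient is in $L^p(\HH,dA)$. For $p=2$ this is the \emph{Weil--Petersson class}. This class has many descriptions \cite{Shen,Bishop,DMM,DMSST}, and \v Sari\'c, Wang and Wolfram \cite{SWW} placed it strictly between two $\ell^2$ classes of shears on the Farey tessellation. To our knowledge its earthquake measures have not been identified.

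\begin{theorem}\label{thm:wp}
Let $1<p<\infty$. An orientation-preserving circle homeomorphism with earthquake measure $\mu$ is $p$-integrable if and only if $m_\mu\in L^p(\HH,dA)$.
\end{theorem}

\begin{corollary}\label{cor:wp}
For a measured lamination $\mu$ on $\HH$ the following are equivalent:
\begin{enumerate}
\item $m_\mu\in L^2(\HH,dA)$;
\item $\mu=\mu_\varphi$ for some $\varphi\in A(\HH)$;
\item $\mu$ is the earthquake measure of a Weil--Petersson homeomorphism.
\end{enumerate}
Thus the earthquake along $\mu_\varphi$ defines a bijection from $A(\HH)$ onto the Weil--Petersson Teichm\"uller space.
\end{corollary}

\subsection{The method: collars of variable width and perpendiculars}
Our collars are in the spirit of the work of Basmajian, Hakobyan and \v Sari\'c \cite{BHS} on the type problem. They replace the standard collar of a long geodesic by a \emph{nonstandard collar}, a region between two graphs whose width $w(s)$ follows the room available. They show that its modulus is governed by the perpendiculars to the core geodesic, that is, by $\int ds/w(s)$. We carry the idea of a variable width from one geodesic in a pair of pants to all the leaves of a lamination at once. Our proof has two parts.

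First, the leaves passing near a point share the room there in proportion to their mass. A leaf of unit weight then gets a collar of width roughly $1/m$, and $\int ds/w$ becomes the integral in \eqref{eq:ext}. We produce these collars by mollifying the transverse measure, which makes them fit together into a smooth foliation.

Second, we compare each horizontal trajectory with its geodesic along the perpendiculars to the geodesic. A trajectory may wander far from its geodesic. However, the projection from distance $r$ contracts by about $e^{-r}$, while maximizing over disks of radius $r$ costs only about $e^{r/2}$ in $L^2$. This margin gives both inequalities in \eqref{eq:main}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes definitions and states the results we quote about quadratic differentials. Section \ref{sec:perp} proves \eqref{eq:main}. We construct the collars in Section \ref{sec:collars} and glue them in Section \ref{sec:gluing}, which completes the proof of Theorem \ref{thm:main}. Sections \ref{sec:closed} and \ref{sec:wp} prove Theorems \ref{thm:closed} and \ref{thm:wp}. The recurring symbols are listed below.

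\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Object}&\textbf{Section}&\textbf{Symbol}\\ \hline
Local mass, length measure&\ref{sec:prelim}&$m_r$, $m=m_1$, $\Lambda$\\ \hline
Regular trajectories, transverse measure&\ref{sec:prelim}&$\T$, $\nu$\\ \hline
Density of the flat metric&\ref{sec:prelim}&$f$\\ \hline
Region between a trajectory and its geodesic&\ref{sec:perp}&$\Omega_c$\\ \hline
Nonstandard collar, its level sets&\ref{sec:collars}&$R_g$, $L(g,a)$\\ \hline
\end{tabular}
\end{center}

\section{Laminations and foliations on Riemann surfaces}\label{sec:prelim}

Throughout, $\Gamma$ is a torsion-free Fuchsian group, possibly trivial, and $D\subset\HH$ is a Borel set meeting each orbit exactly once. We identify functions on $X=\HH/\Gamma$ with invariant functions on $\HH$, and $\|\cdot\|_p$ is the norm of $L^p(X,dA)$. The disks $B(z,r)$ are open disks in $\HH$, of area $|B_r|=2\pi(\cosh r-1)$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ are absolute unless stated otherwise.

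\subsection{Measured laminations}
Let $\G$ be the space of unoriented complete geodesics of $\HH$. A \emph{measured lamination} on $X$ is a $\Gamma$-invariant Radon measure $\mu$ on $\G$ such that no two geodesics of its support cross. These geodesics are its \emph{leaves}. Put
\[
m_r(z)=\mu\{g:d(z,g)<r\},\qquad \Lambda(Y)=\int_\G \operatorname{length}(g\cap Y)\,d\mu(g)\quad(Y\subset\HH).
\]
The function $m_r$ is invariant, lower semicontinuous and locally bounded, and $m=m_1$. The measure $\Lambda$ is invariant. Since $\cosh2>\cosh1\cdot\cosh\frac32$, a geodesic that meets $B(z,1)$ has length at least $3$ in $B(z,2)$. Hence
\begin{equation}\label{eq:three}
\Lambda(B(z,2))\ge 3\,m(z).
\end{equation}

All passages between $\HH$ and $X$ use the following standard identity, known in probability as the mass transport principle \cite{BLPS}. It is the reason why the injectivity radius of $X$ never appears.

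\begin{lemma}\label{lem:unfold}
If $\kappa$ is a Borel measure on $\HH\times\HH$ invariant under the diagonal action of $\Gamma$, then $\kappa(D\times\HH)=\kappa(\HH\times D)$. In particular, for Borel functions $u\ge0$ on $X$ and $K\ge0$ on $[0,\infty)$,
\begin{align}
\int_X\int_\HH K(d(z,w))\,u(w)\,dA(w)\,dA(z)&=2\pi\int_0^\infty K(r)\sinh r\,dr\cdot\int_Xu\,dA,\label{eq:conv}\\
\int_D\int_{B(z,r)}u\,dA\,d\Lambda(z)&=\int_Xu(w)\,\Lambda(B(w,r))\,dA(w).\label{eq:swap}
\end{align}
\end{lemma}

\begin{proof}
We have $\sum_{\gamma\in\Gamma}\kappa(D\times\gamma D)=\sum_{\gamma\in\Gamma}\kappa(\gamma^{-1}D\times D)$. Apply this to the measures $K(d(z,w))u(w)\,dA(z)\,dA(w)$ and $\one_{d(z,w)<r}\,u(w)\,d\Lambda(z)\,dA(w)$.
\end{proof}

\begin{lemma}\label{lem:radius}
For $r,R>0$ we have $|B_r|\,m_R(z)\le\int_{B(z,R+r)}m_r\,dA$. Consequently $\|m_R\|_p\le \frac{|B_{R+r}|}{|B_r|}\|m_r\|_p$ for $1\le p<\infty$.
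\end{lemma}

\begin{proof}
If $g$ meets $B(z,R)$, then the $r$-neighborhood of $g$ contains a disk of radius $r$ inside $B(z,R+r)$. Integrating over $g$ gives the first claim. The second follows from H\"older's inequality and \eqref{eq:conv}.
\end{proof}

\subsection{Quadratic differentials}
Let $0\ne\varphi\in A(X)$, and lift $\varphi$ to $\HH$. Define the continuous invariant function $f\geq0$ by $|\varphi|=f^2dA$, so that $\|f\|_2^2=\|\varphi\|$. A horizontal or vertical trajectory in $\HH$ is \emph{regular} if neither of its ends tends to a zero of $\varphi$. All but countably many trajectories are regular. We use the following classical facts.
\begin{itemize}
\item A regular trajectory is a properly embedded line in $\HH$. A horizontal and a vertical trajectory meet at most once \cite{Strebel}.
\item The ends of a regular trajectory $c$ converge to two distinct points of $\partial\HH$ (\cite{MS-ends}, see also \cite[\S3]{Saric-duke}).
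\end{itemize}
Let $g(c)$ be the geodesic with the same endpoints as $c$. Let $\T$ be the set of regular horizontal trajectories in $\HH$. Its transverse measure $\nu$ is given, on the trajectories through any vertical arc, by $\varphi$-length along that arc. By definition $\mu_\varphi$ is the image of $\nu$ under $c\mapsto g(c)$, and $\mu_0=0$. If $dl$ denotes hyperbolic arclength, Fubini's theorem in natural coordinates gives
\begin{equation}\label{eq:fubini}
\int_\T\int_c u\,dl\,d\nu(c)=\int_\HH uf\,dA
\end{equation}
for every Borel function $u\ge0$ on $\HH$.

\subsection{Partial foliations}
We follow \cite[\S2]{Saric-ft}. A \emph{partial measured foliation} $\F$ on $X$ is given by closed Jordan domains $U_i\subset X$ with piecewise differentiable boundaries, forming a family that is locally finite in $\bigcup_iU_i$, and by differentiable functions $v_i:U_i\to\R$. Each $v_i$ has no critical points, its nonempty level sets are connected arcs, and $v_i=\pm v_j+\mathrm{const}$ on $U_i\cap U_j$. The $U_i$ need not cover $X$.

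The level arcs join to form the trajectories of $\F$, with transverse measure $|dv_i|$. The \emph{Dirichlet integral} $\mathcal D(\F)$ is the integral of $|dv_i|^2dA$ over $\bigcup_iU_i$. A trajectory is \emph{singular} if one of its ends converges to a point of $X$. The foliation is \emph{proper} if, apart from countably many singular trajectories, every trajectory lifts to curves with two distinct endpoints on $\partial\HH$. Straightening then gives a measured lamination $\mu_\F$ as above.

\begin{theorem}[\v Sari\'c]\label{thm:saric}
Let $X=\HH/\Gamma$ be any hyperbolic Riemann surface and $\F$ a proper partial measured foliation on $X$ with $\mathcal D(\F)<\infty$. Then there is a unique $\varphi\in A(X)$ with $\mu_\varphi=\mu_\F$.
\end{theorem}

This is \cite[Theorem 1.6]{Saric-duke} for groups of the first kind and \cite[Theorem 1.1]{Saric-ft} in general.

\section{Length--area estimates along perpendiculars}\label{sec:perp}

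In this section $0\neq\varphi\in A(X)$ and $\mu=\mu_\varphi$. For $c\in\T$ let $P_c$ be the orthogonal projection of $\HH$ onto $g(c)$. In Fermi coordinates $(s,t)$ about $g(c)$ the metric is $\cosh^2t\,ds^2+dt^2$, and $P_c(s,t)=(s,0)$.

\begin{lemma}\label{lem:proj}
For every Borel function $\rho\ge0$ on $X$,
\[
\int_\T\int_{g(c)\cap D}\ \sum_{w\in c,\ P_cw=x}\rho(w)\cosh d(w,x)\ ds(x)\,d\nu(c)\le\|\rho\|_2\,\|\varphi\|^{1/2}.
\]
\end{lemma}

\begin{proof}
For $w$ on a trajectory $c\in\T$ put $Pw=P_cw$. Then $P$ is an equivariant Borel map defined almost everywhere on $\HH$, so $D'=P^{-1}(D)$ is a fundamental set up to measure zero. Along $c$ we have $\cosh t\,|ds|\le dl$. By the change of variables formula, the inner integral is at most $\int_{c\cap D'}\rho\,dl$. By \eqref{eq:fubini}, the whole expression is at most $\int_{D'}\rho f\,dA=\int_X\rho f\,dA$. Now apply the Cauchy--Schwarz inequality.
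\end{proof}

\subsection{The local mass is square integrable}
We test Lemma \ref{lem:proj} on a slowly varying metric. That hyperbolic geodesics nearly minimize such metrics is a form of the Gehring--Hayman principle, compare \cite{BHK}.

\begin{proposition}\label{prop:lower}
$\|m\|_2^2\le150\,\|\varphi\|$.
\end{proposition}

\begin{proof}
Let $k$ be the product of $m$ with the indicator function of a compact subset of $X$, so that $\|k\|_2<\infty$. Put $u(z)=\int_{B(z,2)}k\,dA$. By \eqref{eq:swap} and \eqref{eq:three},
\[
\int_Du\,d\Lambda\ge3\|k\|_2^2 .
\]
Define $\rho\ge0$ by
\[
\rho(w)^2=|B_2|\int_\HH\frac{k(\zeta)^2}{\cosh^2\big((d(\zeta,w)-2)_+\big)}\,dA(\zeta).
\]
If $\zeta\in B(x,2)$, then $d(x,w)\ge(d(\zeta,w)-2)_+$. So the Cauchy--Schwarz inequality gives
\[
u(x)\le\rho(w)\cosh d(w,x)\qquad\text{for all }x,w\in\HH.
\]
Since $c$ and $g(c)$ have the same endpoints, $P_c$ maps $c$ onto $g(c)$. The sum in Lemma \ref{lem:proj} is therefore at least $u(x)$, and
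\[
3\|k\|_2^2\le\int_Du\,d\Lambda\le\|\rho\|_2\|\varphi\|^{1/2}.
\]
We have $\int_0^\infty\sinh(r+2)\cosh^{-2}r\,dr=\cosh2+\frac\pi2\sinh2$. Hence, by \eqref{eq:conv},
\[
\|\rho\|_2^2=|B_2|\big(|B_2|+2\pi\cosh2+\pi^2\sinh2\big)\|k\|_2^2\le17.4\cdot77\,\|k\|_2^2\le1350\,\|k\|_2^2 .
\]
It follows that $\|k\|_2^2\le150\|\varphi\|$. Let the compact set increase to $X$.
\end{proof}

\subsection{The region between a trajectory and its geodesic}
Each of $c$ and $g(c)$ divides $\HH$ into two sides. We match a side of $c$ with the side of $g(c)$ that borders the same arc of $\partial\HH$. Let $\Omega_c$ be the set of points of $\HH\setminus(c\cup g(c))$ whose side of $c$ does not match their side of $g(c)$. Define the invariant function
\[
\Delta(z)=\nu\{c\in\T:z\in\Omega_c\}.
\]

\begin{lemma}\label{lem:region}
$\int_Xf\Delta\,dA\lesssim\|\varphi\|$.
\end{lemma}

\begin{proof}
Let $f_r(w)$ be the maximum of $f$ on the closed disk of radius $r$ about $w$. The mean value inequality for holomorphic functions gives $f(z)^2\lesssim\int_{B(z,1)}f^2dA$. Thus $f_r(w)^2\lesssim\int_{B(w,r+1)}f^2dA$, and $\|f_r\|_2\lesssim e^{r/2}\|\varphi\|^{1/2}$ by \eqref{eq:conv}. By Minkowski's inequality the function
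\[
\rho=2\int_0^\infty e^{-r}f_r\,dr
\]
satisfies $\|\rho\|_2\lesssim\|\varphi\|^{1/2}$.

Apply Lemma \ref{lem:unfold} to the image of the measure $\one_{z\in\Omega_c}f(z)\,dA(z)\,d\nu(c)$ under the map $(z,c)\mapsto(z,P_cz)$. In Fermi coordinates this gives
\begin{equation}\label{eq:region}
\int_Xf\Delta\,dA=\int_\T\int_{g(c)\cap D}\int_{\{t:\,(s,t)\in\Omega_c\}}f(s,t)\cosh t\,dt\,ds\,d\nu(c).
\end{equation}
Consider a ray perpendicular to $g(c)$ at a point $x$. Its ideal endpoint is not an endpoint of $c$, so its far part is disjoint from $c$ and from $\Omega_c$. If the ray meets $\Omega_c$, it therefore has a last point $w$ on $c$, and its intersection with $\Omega_c$ lies in $[x,w]$. Put $T=d(x,w)$. Since $\cosh(T-r)\le2e^{-r}\cosh T$ for $0\le r\le T$, the ray contributes at most
\[
\int_0^Tf_r(w)\cosh(T-r)\,dr\le\rho(w)\cosh T
\]
to the innermost integral in \eqref{eq:region}. Lemma \ref{lem:proj} completes the proof.
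\end{proof}

\subsection{The local mass controls the norm}
The next argument is a version of the minimal norm property \cite{Gardiner,MS-heights}. Lemma \ref{lem:region} lets us integrate by parts on $X$, so we need no information about the recurrence of trajectories.

\begin{proposition}\label{prop:upper}
$4\|\varphi\|\le\|m\|_2^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:lower} and Lemma \ref{lem:region},
\begin{equation}\label{eq:L1}
(m+\Delta)f\in L^1(X).
\end{equation}
In particular $\Delta<\infty$ almost everywhere.

Let $\sigma:J\to\HH$ be a regular vertical trajectory, parametrized by $\varphi$-arclength $y$. The horizontal trajectories $c_y$ through the points $\sigma(y)$ are distinct, and all but countably many are regular. Call positive the side of $c_y$ that contains $\sigma(y')$ for $y'>y$. Let $t_y$ be the signed distance to $g(c_y)$, positive on the matching side. Let $\theta(t)$ equal $0$ for $t\le-1$, $(1+t)/2$ for $|t|\le1$, and $1$ for $t\ge1$. Put
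\[
b(y)=\int_J\Big[\theta\big(t_{y'}(\sigma(y))\big)-\one_{y'<y}\Big]\,dy' .
\]
The integrand has absolute value at most one. For $y'\ne y$ it vanishes unless $d(\sigma(y),g(c_{y'}))<1$ or $\sigma(y)\in\Omega_{c_{y'}}$. So the integral of its absolute value is at most $(m+\Delta)(\sigma(y))$. For almost every $\sigma$ this is finite for some $y$, and we consider only such $\sigma$.

For $y_1<y_2$ we have
\[
\int_J\big|\theta(t_{y'}(\sigma(y_2)))-\theta(t_{y'}(\sigma(y_1)))\big|\,dy'
\le\frac12\int_{\sigma([y_1,y_2])}m\,dl=\int_{y_1}^{y_2}\frac{m}{2f}\,dy .
\]
Hence $b$ is finite everywhere on $J$ and locally Lipschitz, and
\begin{equation}\label{eq:b}
|b|\le m+\Delta,\qquad 1+b'\le\frac m{2f}\quad\text{almost everywhere.}
\end{equation}
Reversing the direction of $\sigma$ changes the sign of $b$, because $\theta(-t)=1-\theta(t)$. Therefore $Y=b\,\partial_y$ is a measurable $\Gamma$-invariant vector field defined almost everywhere on $\HH$. Its hyperbolic norm is at most $(m+\Delta)/f$.

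Let $\eta\ge0$ be a compactly supported Lipschitz function on $\HH$. Since $\sigma$ is proper, $\eta\circ\sigma$ has compact support in $J$. Multiply the second inequality in \eqref{eq:b} by $\eta$, integrate by parts along $\sigma$, and integrate over all $\sigma$ with respect to the transverse measure. Fubini's theorem applies by \eqref{eq:L1}, and we obtain
\[
\int\eta f^2dA\le\frac12\int\eta\,mf\,dA+\int d\eta(Y)f^2dA .
\]
This inequality is linear in $\eta$. By a partition of unity it holds on $X$ for every compactly supported Lipschitz function $\eta\ge0$ on $X$.

Fix $x_0\in X$ and take $\eta=\min\{1,(n-d_X(x_0,\cdot))_+\}$. The last term is at most the integral of $(m+\Delta)f$ over $\{d_X(x_0,\cdot)\ge n-1\}$, which tends to zero as $n\to\infty$ by \eqref{eq:L1}. In the limit,
\[
\|\varphi\|\le\frac12\int_Xmf\,dA\le\frac12\|m\|_2\|\varphi\|^{1/2}.\qedhere
\]
\end{proof}

\section{Nonstandard collars about the leaves of a lamination}\label{sec:collars}

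Let $\mu\ne0$ now be an arbitrary measured lamination on $X$, and fix $\ep=1/8$.

\subsection{Nearby leaves}
We use the hyperboloid model $\HH\subset\R^{2,1}$. A co-oriented geodesic $g$ corresponds to a unit spacelike vector $n_g$, and the signed distance $t_g$ to $g$ satisfies $\sinh t_g(z)=\langle z,n_g\rangle$. Geodesics that do not cross satisfy $|\langle n_g,n_h\rangle|\ge1$. We call $g$ and $h$ \emph{coherent} if $\langle n_g,n_h\rangle\ge1$. Once a leaf $g$ is co-oriented, every leaf $h$ has exactly one co-orientation coherent with $g$, and it depends continuously on $h$.

\begin{lemma}\label{lem:coherent}
Let $g$ and $h$ be coherent leaves, and let $z\in\HH$.
\begin{enumerate}
\item If $g\ne h$, then $t_h-t_g$ does not vanish on $\HH$.
\item If both leaves meet $B(z,2\ep)$, then the angle between $\nabla t_g(z)$ and $\nabla t_h(z)$ is less than $\pi/6$.
\item If the leaves meeting $B(z,2\ep)$ are co-oriented coherently with one of them, then they are pairwise coherent.
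\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $n_g-n_h$ is nonzero and has non-positive square, so it is orthogonal to no timelike vector.

(2) At $z$ we have $n_g=\cosh t_g\,\nabla t_g-\sinh t_g\,z$. So the angle $\vartheta$ satisfies
\[
\cos\vartheta=\frac{\langle n_g,n_h\rangle+\sinh t_g\sinh t_h}{\cosh t_g\cosh t_h}\ge\frac{1-\sinh^2\frac14}{\cosh^2\frac14}>\frac{\sqrt3}2 .
\]

(3) By (2), any two of the gradients make an angle less than $\pi/3$. For a pair that is not coherent, (2) gives an angle greater than $5\pi/6$.
\end{proof}

For coherent leaves we write $h<g$ if $t_h>t_g$. Then $h$ lies on the negative side of $g$. A pairwise coherent family is linearly ordered by this relation, and for any $z$ the map $h\mapsto-t_h(z)$ embeds it in $\R$, preserving the order.

\subsection{The collars}
Fix a smooth function $\psi:\R\to[0,1]$ with $\psi(t)+\psi(-t)=1$, with $\psi=0$ on $(-\infty,-\ep]$, and with $\psi'>0$ on $(-\ep,\ep)$. For a leaf $g$ write $N_g=\{|t_g|<\ep\}$. Since every neighborhood of a leaf in $\G$ has positive measure,
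\[
U:=\{m_\ep>0\}=\bigcup_gN_g .
\]

\begin{definition}
Let $g$ be a co-oriented leaf, and co-orient all leaves coherently with $g$. Put
\begin{equation}\label{eq:vg}
v_g(z)=\int_\G\big[\psi(t_h(z))-\one_{h<g}\big]\,d\mu(h).
\end{equation}
The \emph{nonstandard collar} of $g$ is $R_g=\{z\in N_g:0\le v_g(z)\le\mu\{g\}\}$. It is the union of the level sets
\[
L(g,a)=\{z\in N_g:v_g(z)=a\},\qquad0\le a\le\mu\{g\}.
\]
\end{definition}

For $h<g$ the integrand in \eqref{eq:vg} vanishes unless $t_g(z)<t_h(z)<\ep$. For $h>g$ it vanishes unless $-\ep<t_h(z)<t_g(z)$. So, locally in $z$, only a compact set of leaves contributes, and $v_g$ is smooth with
\begin{equation}\label{eq:dv}
dv_g=\int_\G\psi'(t_h)\,dt_h\,d\mu(h).
\end{equation}
If $z\in N_g$, only the leaves with $d(z,h)<\ep$ contribute to \eqref{eq:vg}. Reversing the co-orientation of $g$ replaces $v_g$ by $\mu\{g\}-v_g$, so it preserves $R_g$ and only relabels the level sets.

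We call a pair $(g,a)$ \emph{exceptional} if $L(g,a)$ misses some perpendicular to $g$.

\begin{lemma}\label{lem:graph}
In Fermi coordinates about $g$, the set $L(g,a)$ is the graph of a smooth function over an open subset of $g$, and it is closed in $U$. Moreover:
\begin{enumerate}
\item if $(g,a)$ is not exceptional, then $L(g,a)$ is a curve with the same endpoints as $g$;
\item if $(g,a)$ is exceptional, then each component of $L(g,a)$ has an end converging to a point of $\HH$;
\item there are only countably many exceptional pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dv} and Lemma \ref{lem:coherent}(2), on $N_g$ we have
\begin{equation}\label{eq:mono}
\langle\nabla v_g,\nabla t_g\rangle\ge\frac{\sqrt3}2\int_\G\psi'(t_h)\,d\mu(h)>0 .
\end{equation}
So $v_g$ increases strictly along each perpendicular segment $\{s\}\times[-\ep,\ep]$. The implicit function theorem gives the description as a graph.

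Suppose $t_g(z)=-\ep$. The leaves $h\ge g$ contribute neither to $v_g(z)$ nor to $m_\ep(z)$. A leaf $h<g$ contributes $\psi(t_h(z))-1$ to the integrand, which is negative if $d(z,h)<\ep$ and zero otherwise. Arguing symmetrically when $t_g(z)=\ep$, we obtain
\begin{equation}\label{eq:bdry}
v_g\le0\ \text{ on }\{t_g=-\ep\},\qquad v_g\ge\mu\{g\}\ \text{ on }\{t_g=\ep\},
\end{equation}
with equality exactly at the points outside $U$. Hence $L(g,a)$ has no limit points in $U\cap\partial N_g$, so it is closed in $U$.

Statement (1) holds because the graph stays within $\ep$ of $g$. In case (2), each component is a graph over an interval with a finite endpoint $s_0$. Its limit points over $s_0$ lie in $\{s_0\}\times[-\ep,\ep]$ and satisfy $v_g=a$. There is only one such point, by strict monotonicity.

Finally, if $(g,a)$ is exceptional, then \eqref{eq:bdry} and the intermediate value theorem give a point $z\in\partial N_g$ with $v_g(z)=a$. Thus $a\in\{0,\mu\{g\}\}$ and $z\notin U$. The disk $B(z,\ep)$ meets no leaf and is tangent to $g$, so $g$ is a side of a complementary region of the lamination. There are countably many such regions, each with countably many sides. This proves (3).
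\end{proof}

\begin{remark}
Let $\mu$ be a simple closed geodesic with weight one. Then $\{z\in N_g:0<v_g<1\}$ is a region between two periodic graphs, as are the lifted collars of \cite{BHS}. By \eqref{eq:dv} and \eqref{eq:mono}, its width is comparable to the reciprocal of a smoothed count of the nearby strands. The region need not contain $g$. This freedom lets strands that are bunched together spread into the room beside them.
\end{remark}

\section{Gluing the collars}\label{sec:gluing}

\begin{theorem}\label{thm:gluing}
For every measured lamination $\mu\neq0$ on $X$, the components of the sets $L(g,a)$ are the lifted trajectories of a proper partial measured foliation $\F$ on $X$. It satisfies
\[
\mu_\F=\mu,\qquad\mathcal D(\F)\lesssim\int_Xm^2dA .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the foliation.} Let $z_0\in U$, and let $S$ be the set of leaves meeting $B(z_0,2\ep)$. Co-orient them pairwise coherently, using Lemma \ref{lem:coherent}(3). On $B(z_0,\ep)$ define the smooth function
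\[
V(z)=\int_S\psi(t_h(z))\,d\mu(h).
\]
Every leaf within $\ep$ of a point of $B(z_0,\ep)$ belongs to $S$. Therefore
\begin{equation}\label{eq:V}
V=v_g+\mu\{h\in S:h<g\}\qquad\text{on }B(z_0,\ep)\cap N_g .
\end{equation}
The covector $dV(z)$ is the integral of $\psi'(t_h)\,dt_h$ over the leaves within $\ep$ of $z$. For $z\in U$ these leaves have exactly two systems of pairwise coherent co-orientations, and the two are opposite. So $\omega=\pm dV$ does not depend on $z_0$. It is a $\Gamma$-invariant smooth closed one-form on $U$, defined up to sign. It vanishes nowhere, by \eqref{eq:mono}, and
\begin{equation}\label{eq:omega}
|\omega|\le\|\psi'\|_\infty\, m_\ep\le\|\psi'\|_\infty\,m .
\end{equation}

Cover $U/\Gamma$ by a locally finite family of closed flow boxes $U_i\subset U/\Gamma$ for $\omega$. Choose them so small that any two which meet lie in a common simply connected open subset of $U/\Gamma$. On such a subset $\omega$ has a primitive, unique up to sign and an additive constant. Hence primitives $v_i$ of $\omega$ on the $U_i$ define a partial measured foliation $\F$. The bound on $\mathcal D(\F)$ follows from \eqref{eq:omega}.

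\emph{Step 2: the trajectories.} By \eqref{eq:V} and Lemma \ref{lem:graph}, each $L(g,a)$ is a one-manifold tangent to $\ker\omega$ and closed in $U$. So its components are entire lifted trajectories.

Conversely, let $z_0\in U$, and let $S'\subset S$ be the set of leaves meeting $B(z_0,\ep)$. The number $a'=\int_{S'}\psi(t_h(z_0))\,d\mu(h)$ lies strictly between $0$ and $\mu(S')$. The map $h\mapsto-t_h(z_0)$ is a continuous, proper, order-preserving injection of $S'$ into $(-\ep,\ep)$, so its image is the support of the image measure. The first point at which the distribution function of this measure is at least $a'$ lies in the support. It corresponds to a leaf $g\in S'$ with
\[
\mu\{h\in S':h<g\}\le a'\le\mu\{h\in S':h\le g\}.
\]
This says that $0\le v_g(z_0)\le\mu\{g\}$, that is, $z_0\in R_g$. Thus every lifted trajectory is a component of some $L(g,a)$. By Lemma \ref{lem:graph}, $\F$ is proper, and a non-exceptional $L(g,a)$ straightens to $g$.

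\emph{Step 3: the transverse measure.} Define a measure $\widehat\mu$ on the pairs $(g,a)$ as follows. On the pairs $(g,0)$ with $\mu\{g\}=0$ it is the non-atomic part of $\mu$. For each atom $g$ it is Lebesgue measure on $\{g\}\times[0,\mu\{g\}]$. This definition is unaffected by the relabeling $a\mapsto\mu\{g\}-a$. The measure $\widehat\mu$ has no atoms, so the exceptional pairs form a null set. A non-exceptional pair is determined by its curve $L(g,a)$. We may therefore view $\widehat\mu$ as a measure on the lifted trajectories, and straightening sends it to $\mu$. It remains to show that $\widehat\mu$ is the transverse measure of $\F$.

With $z_0$ and $S$ as in Step 1, put
\[
\Theta(g,a)=\mu\{h\in S:h<g\}+a,\qquad g\in S .
\]
This is the distribution function of a finite measure on a subset of $\R$, with its jumps filled in. So it sends the restriction of $\widehat\mu$ to Lebesgue measure on $[0,\mu(S)]$. It is also injective off a countable set. Indeed, if $g<g'$ and $\Theta(g,a)=\Theta(g',a')$, then $a=\mu\{g\}$, $a'=0$, and no leaf of $S$ lies between $g$ and $g'$. Hence the $\widehat\mu$-measure of a Borel set of pairs with $g\in S$ is the Lebesgue measure of its image under $\Theta$.

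Now let $Q\subset B(z_0,\ep)\cap U$ be a flow box. If $L(g,a)$ meets $Q$, then $g\in S$, and $V=\Theta(g,a)$ on $L(g,a)\cap Q$ by \eqref{eq:V}. So $L(g,a)$ meets $Q$ in a single level arc, and $\widehat\mu$ agrees with $|dV|$ on the trajectories through $Q$. Countably many such boxes cover $U$. Thus $\widehat\mu$ is the transverse measure, and $\mu_\F=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\mu=0$ is trivial. If $\mu=\mu_\varphi$, then Propositions \ref{prop:lower} and \ref{prop:upper} give \eqref{eq:main}, and in particular $m\in L^2(X)$. Conversely, if $m\in L^2(X)$, then the foliation of Theorem \ref{thm:gluing} has finite Dirichlet integral. Theorem \ref{thm:saric} gives a unique $\varphi\in A(X)$ with $\mu_\varphi=\mu$.
\end{proof}

\section{Applications to closed geodesics}\label{sec:closed}

The area integral in Theorem \ref{thm:main} can be replaced by an integral along the leaves.

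\begin{lemma}\label{lem:leafwise}
For every measured lamination, $\int_Xm^2dA\asymp\int_Dm\,d\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:radius}, $m(z)\lesssim\int_{B(z,2)}m\,dA$. Also $\Lambda(B(w,2))\le4m_2(w)$. So \eqref{eq:swap} gives
\[
\int_Dm\,d\Lambda\lesssim\int_Xm\,m_2\,dA\lesssim\|m\|_2^2.
\]
In the other direction, $m(z)\ge m_{1/4}(w)$ for all $w\in B(z,\frac12)$, and $\Lambda(B(w,\frac12))\ge\frac12m_{1/4}(w)$. So \eqref{eq:swap} and Lemma \ref{lem:radius} give $\int_Dm\,d\Lambda\gtrsim\|m_{1/4}\|_2^2\gtrsim\|m\|_2^2$.
\end{proof}

Combining this lemma with Theorem \ref{thm:main} gives a criterion for multicurves, with no restriction on lengths or twists.

\begin{corollary}
Let $\{\alpha_j\}$ be a locally finite family of disjoint simple closed geodesics on $X$, and let $c_j>0$. Then $\mu=\sum_jc_j\alpha_j$ is realizable if and only if $\sum_jc_j\int_{\alpha_j}m_\mu\,ds<\infty$.
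\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $\mu$ be the counting measure on the lifts of $\alpha$. By the theorem of Jenkins and Strebel \cite[\S21]{Strebel}, there is $\varphi\in A(X)$ whose closed horizontal trajectories fill, up to measure zero, a single cylinder of height one homotopic to $\alpha$, and $\|\varphi\|=\Ext(\alpha)$. Then $\mu_\varphi=\mu$, so \eqref{eq:ext} follows from \eqref{eq:main} and Lemma \ref{lem:leafwise}.

For $x$ on a lift of $\alpha$, let $r(x)\in(0,\infty]$ be the distance from $x$ to the other lifts, and let $\delta=\min\{1,r\}$. The regions $\{|t|<\delta(s)/2\}$ about different lifts are disjoint. Comparing areas gives $\int_{B(w,2)}\delta\,d\Lambda\le|B_3|$. By \eqref{eq:three} and the Cauchy--Schwarz inequality,
\[
9\,m(w)^2\le|B_3|\int_{B(w,2)}\frac{d\Lambda}\delta .
\]
Integrating over $X$ and using Lemma \ref{lem:unfold}, we obtain
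\begin{equation}\label{eq:width}
\Ext(\alpha)\lesssim\int_\alpha\frac{ds}\delta\lesssim\ell+\int_\alpha\frac{ds}{\sinh r}.
\end{equation}

We estimate the last integral using the projections that appear in Basmajian's identity \cite{Basmajian}. Fix a lift $g$. Call another lift $h$ \emph{adjacent} if no lift separates it from $g$. For $x\in g$ the distance $r(x)$, if finite, is attained on an adjacent lift. Let $d_h>0$ be the distance from $g$ to $h$, let $s_h$ be the foot on $g$ of their common perpendicular, and let $b_h$ be the length of the projection of $h$ to $g$. Then
\[
\sinh d(g(s),h)=\sinh d_h\cosh(s-s_h),\qquad\sinh d_h\,\sinh\frac{b_h}2=1 .
\]
Summing over adjacent lifts modulo the stabilizer of $g$, we get
\[
\int_\alpha\frac{ds}{\sinh r}\le\sum_h\int_\R\frac{ds}{\sinh d_h\cosh(s-s_h)}=\pi\sum_h\sinh\frac{b_h}2 .
\]
The adjacent lifts on one side of $g$ cut off disjoint arcs of $\partial\HH$, so their projections to $g$ are disjoint. Thus $\sum b_h\le\ell$ on each side. Since $\sinh$ is superadditive on $[0,\infty)$, each side contributes at most $\sinh(\ell/2)$ to the last sum. With \eqref{eq:width} this proves $\Ext(\alpha)\lesssim\sinh(\ell/2)$.

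The terms of the sum correspond to the oriented geodesic arcs in $X$ that are perpendicular to $\alpha$ at both ends and otherwise disjoint from $\alpha$. Reversing an arc preserves $b_h$. No arc equals its reverse, since $\Gamma$ is torsion-free. If $\alpha$ separates, an arc and its reverse start on the same side of $\alpha$. The numbers $b_h$ on each side then come in equal pairs, so each side contributes at most $2\sinh(\ell/4)$.

For optimality, take a once-punctured torus on which $\alpha$ crosses a simple closed geodesic $\beta$ once, at a right angle. The length $\ell'$ of $\beta$ satisfies $\sinh\frac\ell2\sinh\frac{\ell'}2=1$. Every curve homotopic to $\alpha$ crosses the standard collar of $\beta$. The extremal distance across this collar is $\frac2{\ell'}\arctan(1/\sinh\frac{\ell'}2)$, see \cite{Maskit,BHS}. Hence $\Ext(\alpha)\gtrsim1/\ell'\asymp e^{\ell/2}$ as $\ell\to\infty$.

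In the separating case, double an ideal quadrilateral. The common perpendiculars of its opposite sides double to separating geodesics $\alpha$ and $\beta$ with $\sinh\frac\ell4\sinh\frac{\ell'}4=1$. The same argument gives $\Ext(\alpha)\gtrsim e^{\ell/4}$.
\end{proof}

\section{Applications to earthquakes}\label{sec:wp}

In this section $X=\HH$ and $1<p<\infty$. We use Thurston's earthquake theorem in the following form \cite{Thurston}, see also \cite{GHL}. Let $H$ be an orientation-preserving homeomorphism of $\partial\HH$. There are a geodesic lamination and a map $E:\HH\to\HH$ with the properties below. The \emph{strata} are the leaves of the lamination and the components of its complement.
\begin{itemize}
\item[(E1)] $E(z)\to H(\xi)$ as $z\to\xi\in\partial\HH$.
\item[(E2)] On the stratum containing $z$, the map $E$ agrees with an orientation-preserving isometry $A_z$. Each $A_z^{-1}A_w$ is either the identity or a hyperbolic translation whose axis weakly separates the strata of $z$ and $w$, and which moves $w$ to the left as seen from $z$. We write $\tau(z,w)$ for its translation length.
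\item[(E3)] The earthquake measure $\mu$ is supported on the lamination. For $z$ and $w$ in different strata,
\[
\mu(z,w)\le\inf\sum_j\tau(z_{j-1},z_j)\le\mu[z,w].
\]
The infimum is over the finite subdivisions of the segment from $z$ to $w$. The outer terms are the measures of the sets of leaves meeting the open and the closed segment.
\end{itemize}

\subsection{From the measure to a quasiconformal extension}
We mollify the earthquake at unit scale, much as we mollified the transverse measure in Section \ref{sec:collars}. The product estimate \eqref{eq:product} is standard, compare \cite{EM,Thurston}.

\begin{proposition}\label{prop:wp1}
If $m\in L^p(\HH)$, then $H$ is $p$-integrable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:radius}, $m(z)\lesssim\int_{B(z,2)}m\,dA$. So $m(z)\to0$ as $z\to\partial\HH$.

We view isometries as linear maps of $\R^{2,1}$. Given $z_0\in\HH$, we measure them in an orthonormal frame whose timelike vector is $z_0$. A translation of length $\tau$ whose axis meets $B(z_0,1)$ has the form $\exp(\tau Z)$ with $\|Z\|\le C$, where $C$ is absolute. Factor $A_{z_0}^{-1}A_w$ along a subdivision of $[z_0,w]$. Then (E2) and (E3) give
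\begin{equation}\label{eq:product}
\|A_{z_0}^{-1}A_w-I\|\le e^{C\mu[z_0,w]}-1\le e^{Cm(z_0)}-1,\qquad w\in B(z_0,1).
\end{equation}
In particular $w\mapsto A_w$ is locally bounded, and it is continuous off the countably many leaves that are atoms.

Choose a smooth kernel $k(z,w)\ge0$ that depends only on $d(z,w)$, vanishes for $d(z,w)\ge\frac12$, and has integral one in $w$. The vector
\[
W(z)=\int_\HH k(z,w)\,A_wz\,dA(w)
\]
is future timelike and depends smoothly on $z$. Let $F(z)\in\HH$ be its normalization. We have
\[
A_{z_0}^{-1}W(z)=z+\int_\HH k(z,w)\,(A_{z_0}^{-1}A_w-I)z\,dA(w).
\]
If $m(z_0)\le1$, then by \eqref{eq:product} the last term and its first derivatives are $O(m(z_0))$ at $z=z_0$. Consequently there is a compact set $K$ outside of which $F$ is an orientation-preserving local diffeomorphism with
\begin{equation}\label{eq:beltrami}
d(F(z),E(z))\lesssim m(z),\qquad|\bar\partial F/\partial F|(z)\lesssim m(z).
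\end{equation}

By (E1), $F$ extends continuously to $\partial\HH$ with boundary values $H$. So $F$ is proper and has degree one. A point outside $F(K)$ is a regular value whose preimages all have positive sign, so it has exactly one preimage. Choose an open disk $B$ containing the compact set $F^{-1}(F(K))$. Then $F$ maps $\HH\setminus B$ diffeomorphically onto the closed exterior of the smooth Jordan curve $F(\partial B)$. Replace $F$ on $\overline B$ by a diffeomorphism onto the closed interior of this curve, with the same values on $\partial B$. By \eqref{eq:beltrami}, the result is a quasiconformal extension of $H$ with Beltrami coefficient in $L^p(\HH)$.
\end{proof}

\subsection{From a quasiconformal extension to the measure}
Let $F$ be a quasiconformal extension of $H$, with pointwise dilatation $K_F\ge1$. Put
\[
T(z)=\int_\HH e^{-d(z,w)}\,(K_F(w)-1)\,dA(w).
\]
The next lemma is a local form of the comparison between earthquake measures and cross-ratio distortion in \cite{GHL,Saric-eq}.

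\begin{lemma}\label{lem:local}
For every $z_0\in\HH$ we have $\min\{m_\ep(z_0),1\}\lesssim T(z_0)$.
\end{lemma}

\begin{proof}
We may assume that a leaf $g$ meets $B(z_0,\ep)$. We work in the upper half-plane. After composing with isometries on both sides, $g$ is the imaginary axis, $d(z_0,i)<\ep$, and $A_i$ is the identity. Then $H$ fixes $0$ and $\infty$. Let $\sigma$ be the geodesic from $-1$ to $1$, and let $p_\pm=(\pm3+4i)/5\in\sigma$. Note that $\sinh d(i,p_\pm)=\frac34$, and that $p_+$ lies on the geodesic from $\frac13$ to $3$.

A geodesic $h$ with endpoints $0\le a<b\le\infty$ satisfies
\begin{equation}\label{eq:ab}
\sinh d(i,h)=\frac{1+ab}{b-a}\ge\max\Big\{a,\frac1b\Big\},
\end{equation}
where expressions involving $b=\infty$ are understood as limits. A leaf meeting $B(z_0,\ep)$ is within $\frac14$ of $i$, and $\sinh\frac14<\frac13$. By \eqref{eq:ab} and its mirror image, every such leaf crosses the open segment from $p_-$ to $p_+$. With $\tau_\pm=\tau(i,p_\pm)$, property (E3) gives
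\begin{equation}\label{eq:tau}
m_\ep(z_0)\le\tau_-+\tau_+ .
\end{equation}

Let $A=A_{p_+}$. We claim that
\begin{equation}\label{eq:H1}
H(1)\ge A(1)\ge1+\tfrac1{12}\min\{\tau_+,1\}.
\end{equation}
The second inequality is trivial if $A$ is the identity. Otherwise the axis of $A$ meets $[i,p_+]$ and does not cross $g$. By \eqref{eq:ab}, its endpoints satisfy $0\le a\le\frac34$ and $\frac43\le b\le\infty$. Since $A$ translates from $a$ to $b$, it acts on $(a,b)$ as the time $\tau_+$ map of the flow $\dot x=(x-a)(b-x)/(b-a)$. The speed of this flow is at least $\frac1{12}$ on $[1,\frac76]$, and the second inequality follows.

For the first inequality, let $w\in\sigma$ lie between $p_+$ and $1$, and let $\Pi=\{\zeta\in\HH:|\zeta|\ge1\}$. By (E2), $A^{-1}A_w$ is the identity or a translation whose axis crosses $\sigma$ into $\Pi$. So $A^{-1}A_w(w)\in\Pi$, that is, $E(w)\in A(\Pi)$. Letting $w\to1$, we see that $H(1)$ is not in the arc $A((-1,1))$. This arc contains $(0,A(1))$, and $H(1)>0$. Hence $H(1)\ge A(1)$, and \eqref{eq:H1} is proved.

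Conjugating by $\zeta\mapsto-1/\zeta$, we get $1/|H(-1)|\ge1+\frac1{12}\min\{\tau_-,1\}$ in the same way. Together with \eqref{eq:tau} and \eqref{eq:H1}, this gives
\begin{equation}\label{eq:chi}
\chi:=\frac{H(1)}{|H(-1)|}\ge1+\tfrac1{12}\min\{m_\ep(z_0),1\}.
\end{equation}

We now bound $\chi$ from above. Let $M(x)$ be the modulus of the quadrilateral $\HH$ with vertices $-1,0,x,\infty$. The function $M$ is a diffeomorphism of $(0,\infty)$ with $M(1)=1$. For $x=1$, map the quadrilateral conformally onto the unit square, and let $\rho^2dA$ be the pullback of Euclidean area. In a disk coordinate $\zeta$ centered at $i$, with the vertices at the fourth roots of unity, the Schwarz--Christoffel formula gives
\[
\rho^2=\mathrm{const}\cdot\frac{(1-|\zeta|^2)^2}{|1-\zeta^4|}\lesssim1-|\zeta|^2\lesssim e^{-d(i,\cdot)}.
\]
The map $F$ sends this quadrilateral to one of modulus $M(\chi)$. Gr\"otzsch's length--area inequality, applied to both pairs of opposite sides, yields
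\[
\max\Big\{M(\chi),\frac1{M(\chi)}\Big\}-1\le\int_\HH(K_F-1)\rho^2dA\lesssim T(i)\le e^\ep\,T(z_0).
\]
The left side is at least a constant times $\min\{\chi-1,1\}$. The lemma follows from \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
One direction is Proposition \ref{prop:wp1}. For the other, let $F$ be a quasiconformal extension of $H$ with Beltrami coefficient in $L^p(\HH)$. Then $u=K_F-1\in L^p(\HH)$.

We first show that $T\in L^p(\HH)$, by Schur's test. Write $w=x+iy$. From
\[
e^{-d(i,w)}\le\frac1{\cosh^2(d(i,w)/2)}=\frac{4y}{x^2+(y+1)^2}
\]
and invariance under real affine maps, we get
\[
\int_\HH e^{-d(z,w)}(\operatorname{Im}w)^q\,dA(w)=C_q(\operatorname{Im}z)^q,\qquad C_q<\infty\ \text{ for }0<q<1 .
\]
H\"older's inequality gives
\[
T(z)^p\le C_{1/p}^{\,p-1}(\operatorname{Im}z)^{1-1/p}\int_\HH e^{-d(z,w)}(\operatorname{Im}w)^{1/p-1}u(w)^p\,dA(w).
\]
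Integrating in $z$, we obtain $\|T\|_p^p\le C_{1/p}^{\,p-1}C_{1-1/p}\|u\|_p^p<\infty$.

Since $T(z')\ge e^{-d(z,z')}T(z)$, it also follows that $T(z)\to0$ as $z\to\partial\HH$. By Lemma \ref{lem:local}, $m_\ep\lesssim T$ outside a compact set. As $m_\ep$ is locally bounded, $m_\ep\in L^p(\HH)$. By Lemma \ref{lem:radius}, $m\in L^p(\HH)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wp}]
Theorem \ref{thm:main} gives $(1)\Leftrightarrow(2)$, and Theorem \ref{thm:wp} gives $(3)\Rightarrow(1)$. If (1) holds, then $m$ is bounded, by Lemma \ref{lem:radius}. A lamination with bounded local mass is the earthquake measure of a circle homeomorphism, unique up to postcomposition with a M\"obius map \cite{Thurston,GHL}. This homeomorphism is Weil--Petersson by Theorem \ref{thm:wp}. The last assertion follows from this uniqueness, the uniqueness of the earthquake measure, and the uniqueness of $\varphi$.
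\end{proof}

\end{document}
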